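\documentclass[pre,aps,onecolumn]{revtex4}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hG}{\hat\Gamma}

\begin{document}

\title{On the Gaps and Outliers of Multi-Space Euclidean Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the sum of an extensive number of independent Euclidean random matrices at high density. The equation proposed by Battista and Monasson for the density of eigenvalues is proved for every square-integrable kernel. Under a slightly stronger tail condition it is refined into a formula that counts the eigenvalues on each side of every spectral gap. Apart from the extensive eigenvalue, there are no outliers if and only if the volume on which the modulus of the kernel exceeds $t$ is $o(t^{-3})$. The three-dimensional Coulomb kernel lies exactly at this threshold: close pairs of points create a Poisson process of outliers, whose positions and eigenvector weights are computed.
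\end{abstract}
\maketitle

\section{Introduction}

The entries of a Euclidean random matrix (ERM) are a fixed function $\Gamma$ of the separation between two random points. Such matrices describe vibrations in amorphous systems \cite{mpz} and waves in random media, where $\Gamma$ often diverges at short distance \cite{gs}. When $N$ points fill the unit torus ${\cal H}_D=\R^D/\mathbb{Z}^D$, the eigenvalues of the matrix $\Gamma(r_i-r_j)/N$ approach the Fourier coefficients \cite{mpz,kg,bordenave}
\begin{equation}
\hG_k=\int_{{\cal H}_D}dr\,e^{-2\pi\mathrm{i}\,k\cdot r}\,\Gamma(r),\qquad k\in\mathbb{Z}^D .
\end{equation}

Motivated by the storage of many cognitive maps in the hippocampus \cite{bm-prl}, Battista and Monasson \cite{bm} introduced the multi-space ERM (MERM)
\begin{equation}\label{merm}
M_{ij}=\frac1N\sum_{\ell=1}^L\Gamma(r_i^\ell-r_j^\ell),
\end{equation}
where the $NL$ points $r_i^\ell$ are independent and uniform on ${\cal H}_D$. For $L/N\to\alpha$, free-probability and replica arguments led them to the equation
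\begin{equation}\label{bmeq}
z=\alpha\sum_{k\ne0}\frac{\hG_k}{1+s\,\hG_k}-\frac1s
\end{equation}
for the limit $s(z)$ of $N^{-1}\Tr(M-z)^{-1}$. They left its rigorous justification open. Moreover, (\ref{bmeq}) is blind to any set of $o(N)$ eigenvalues, so it does not say whether the gaps of the density are empty. Its series also need not converge for singular kernels.

Rigorous results are available in neighboring settings. If finitely many $\hG_k$ are nonzero and these are positive, $M$ is a Gram matrix of independent vectors. For such matrices the density is known \cite{mp,bz}, and Fan, Ma, Paquette and Wang have recently proved optimal local laws and rigidity when quadratic forms concentrate and the dimension is comparable to $N$ \cite{fmpw}. Exact separation of eigenvalues is classical when the coordinates are independent \cite{bs}, and spectral edges have been studied for weights of both signs \cite{fj}. These results do not cover unbounded kernels, which have infinitely many modes and no feature vectors of finite length. The general norm bounds for kernel matrices of \cite{krm} lose logarithmic factors, and so cannot locate an edge. For Wigner matrices, outliers are governed by the fourth moment \cite{by}: they follow Poisson statistics for heavier tails \cite{heavy}, and a deformed Fr\'echet law at the crossover \cite{bbp,diaconu,han}. The proofs use the independence of the entries, which fails for MERM.

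Here we determine the outliers of MERM, and the number of eigenvalues in each band, for kernels that may be singular and may have Fourier coefficients of both signs. The answer is expressed through the function
\begin{equation}\label{Phi}
\Phi(w)=w+\alpha\sum_{k\ne0}\frac{\hG_k^2}{w-\hG_k}
\end{equation}
and through the sparse matrix $S$ that retains only the very large terms of (\ref{merm}). Every point in a gap is of the form $\Phi(w)$ with $\Phi'(w)>0$. For $w>0$, our main result (Theorem~\ref{thm-count}) reads
\begin{equation}\label{informal}
\#\{\text{eigenvalues of }M>\Phi(w)\}=L\,\#\{k\ne0:\hG_k>w\}+\chi+\#\{\text{eigenvalues of }S>w\},
\end{equation}
where $\chi\in\{0,1\}$ accounts for the extensive eigenvalue. The only approximation is an arbitrarily small displacement of $w$ in the last term. There are of order $N^3$ terms in the matrix (\ref{merm}), and one of them matters when $|\Gamma|$ is of order $N$. The threshold for outliers is therefore a \emph{third} moment condition, which we show to be necessary and sufficient. For a singularity $|r|^{-a}$ it is $a<D/3$, whereas the density is described by $\Phi$ for all $a<D/2$.

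Section~\ref{sec-density} establishes the density of eigenvalues, by mostly standard arguments. The counting formula is proved in Section~\ref{sec-count}. Section~\ref{sec-appl} applies it to the outliers and describes the eigenvectors, and Section~\ref{sec-concl} lists what remains open.

\section{Spectrum of MERM: density of eigenvalues}\label{sec-density}

\subsection{Setting and extensive eigenvalue}

Throughout, $\Gamma$ is a real, even, nonconstant function in $L^2({\cal H}_D)$, and $\alpha_N=L/N\to\alpha\in(0,\infty)$. The value $\Gamma(0)$ enters only the diagonal of $M$, and changing it translates the spectrum. We fix it to be $\Gamma(0)=\hG_0$. For an even function $K$, let
\begin{equation}
H[K]_{ij}=\frac{1-\delta_{ij}}N\sum_{\ell=1}^LK(r_i^\ell-r_j^\ell).
\end{equation}
With $u=N^{-1/2}(1,\dots,1)^T$ we then have
\begin{equation}\label{split0}
M=H[\Gamma-\hG_0]+L\,\hG_0\,uu^T .
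\end{equation}
The \emph{extensive eigenvalue} is the largest eigenvalue of $M$ if $\hG_0>0$ and the smallest if $\hG_0<0$. There is none if $\hG_0=0$.

The separations $r_i^\ell-r_j^\ell$, $i<j$, are uniform and pairwise independent, and the entries $M_{ij}$, $i<j$, are pairwise independent. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $n(A,x)$ for the number of eigenvalues of $A$ larger than $x$, and $n_+(A)=n(A,0)$. Constants $C,c>0$ do not depend on $N$, and ``w.h.p.'' means with probability tending to one. Standard concentration inequalities and net arguments are used as in \cite{vershynin}.

\subsection{Limiting measure and its support}

Define
\begin{equation}
q(w)=\alpha\sum_{k\ne0}\frac{\hG_k^2}{|w-\hG_k|^2},\qquad \W=\{w\in\R\setminus\{0\}:\ q(w)<1\},
\end{equation}
where vanishing coefficients are omitted and $q=\infty$ at a nonzero coefficient. The $\hG_k$ accumulate only at $0$. Hence $\W$ is open, contains all real $w$ of large modulus, and $\Phi'=1-q>0$ on it. We have
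\begin{equation}\label{twoid}
\im\Phi(w)=(1-q(w))\,\im w,\qquad
\left|\frac{\Phi(w)-\Phi(w')}{w-w'}-1\right|\le\sqrt{q(w)q(w')},
\end{equation}
the second relation by the Cauchy--Schwarz inequality. So $\Phi$ is increasing on $\W$, and for $z$ in the upper half-plane $\C^+$ the equation $\Phi(w)=z$ has at most one solution $w(z)\in\C^+$.

By the free L\'evy--Khintchine theorem \cite{maassen}, applied to the finite measure $\alpha\sum_{k\neq0}\hG_k^2\delta_{\hG_k}$, this solution exists and there is a probability measure $\mu$ such that
\begin{equation}\label{mu}
s(z):=\int\frac{\mu(dx)}{x-z}=-\frac1{w(z)} .
\end{equation}
Since $q(w(z))<1$, we have $\im w(z)\ge\im z$ and $|w(z)-z|\le\sqrt\alpha\,\|\Gamma\|_2$. The support of $\mu$ is described as in Biane's work \cite{biane}.

\begin{lemma}\label{lem-supp}
$\Phi$ is a bijection from $\W$ onto $\R\setminus\supp\mu$. Its inverse is the analytic continuation of $w(z)$.
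\end{lemma}

\begin{proof}
Near $w_0\in\W$, the local inverse of $\Phi$ is real on the real axis and maps $\C^+$ into $\C^+$. It thus coincides with $w(z)$, so $s$ is analytic and real near $\Phi(w_0)$, and $\Phi(w_0)\notin\supp\mu$.

Conversely, on $\R\setminus\supp\mu$ the function $s$ is real analytic with $s'>0$. It does not vanish, because $w$ is locally bounded. So $w=-1/s$ is analytic and nonzero there, with $w'>0$. By (\ref{twoid}), $1-q(w(x+\mathrm{i}\eta))=\eta/\im w(x+\mathrm{i}\eta)\to1/w'(x)$ as $\eta\downarrow0$. Fatou's lemma gives $q(w(x))<1$. Thus $w(x)\in\W$, and $\Phi(w(x))=x$ by continuity.
\end{proof}

\subsection{Case of finitely many Fourier modes}

Let $K_m(r)=\sum_{0<|k|\le m}\hG_ke^{2\pi\mathrm{i}k\cdot r}$, with $m$ fixed and large enough that $K_m\ne0$. Put
\begin{equation}
H_m=H[K_m],\qquad G(z)=(H_m-z)^{-1},\qquad \varepsilon_m=\|\Gamma-\hG_0-K_m\|_2 ,
\end{equation}
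so that $\varepsilon_m\to0$ as $m\to\infty$. The objects $\Phi_m,q_m,\W_m,w_m,s_m$ are defined as above with $K_m$ in place of $\Gamma$.

For each pair $\pm k$ that contributes to $K_m$, take the functions $\sqrt2\cos(2\pi k\cdot r)$ and $\sqrt2\sin(2\pi k\cdot r)$. They form a vector $f(r)\in\R^p$ with $\E f=0$, $\E ff^T=1$ and $|f|^2=p$. We have $K_m(r-r')=f(r)^T\Lambda f(r')$, where $\Lambda=\diag(\lambda_1,\dots,\lambda_p)$ lists the nonzero $\hG_k$ with $0<|k|\le m$.

Let $X_\ell$ be the $N\times p$ matrix with rows $f(r_i^\ell)^T/\sqrt N$. Let $X=(X_1,\dots,X_L)$, and let $\bar\Lambda$ be block diagonal with $L$ copies of $\Lambda$. Then
\begin{equation}\label{gram}
H_m+\alpha_N\Tr\Lambda=\sum_\ell X_\ell\Lambda X_\ell^T=X\bar\Lambda X^T .
\end{equation}
For unit vectors $a,b$, Hoeffding's inequality gives $\Prob(|a^TXb|>t)\le2e^{-Nt^2/2p}$. A union bound over nets yields a constant $C_0$ such that
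\begin{equation}\label{normX}
\|X\|\le C_0\quad\text{w.h.p.}
\end{equation}

\begin{lemma}\label{lem-mean}
For $z\in\C^+$, $\E\,v^TG(z)v\to s_m(z)$ uniformly over deterministic unit vectors $v\in\R^N$.
\end{lemma}

\begin{proof}
We adapt the method of \cite{mp}, removing one space at a time. Suppose first that $\im z\ge2p\|\Lambda\|$.
\begin{enumerate}
\item \emph{Remove one space.} The matrix $G_\ell=(H_m-X_\ell\Lambda X_\ell^T-z)^{-1}$ is independent of $X_\ell$. Put $Q_\ell=X_\ell^TG_\ell X_\ell$. As $\|X_\ell\|^2\le p$, we have $\|Q_\ell\Lambda\|\le1/2$. The resolvent identity gives
\begin{equation}\label{wood}
X_\ell^TG=(1+Q_\ell\Lambda)^{-1}X_\ell^TG_\ell ,
\end{equation}
and therefore, by (\ref{gram}),
\begin{equation}\label{loo}
1+(z+\alpha_N\Tr\Lambda)\,v^TGv=\sum_\ell v^TX_\ell\Lambda(1+Q_\ell\Lambda)^{-1}X_\ell^TG_\ell v .
\end{equation}

\item \emph{Concentrate $Q_\ell$.} Given $G_\ell$, the matrix $Q_\ell$ has mean $N^{-1}\Tr G_\ell$ times the identity, and its entries have variance at most $C\|G_\ell\|_F^2/N^2=O(1/N)$. Resampling all the positions of one index $i$ is a perturbation of rank at most two, and changes $N^{-1}\Tr G_\ell$ by $O(1/N)$. The bounded differences inequality gives
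\begin{equation}\label{mcd}
\Prob\big(N^{-1}|\Tr G_\ell-\E\Tr G_\ell|>t\big)\le4e^{-cNt^2}.
\end{equation}
Hence $\E\|Q_\ell-g\|^2=O(1/N)$, where $g=N^{-1}\E\Tr G_\ell$.

\item \emph{Average.} For $y$ independent of $X_\ell$ with $|y|\le C$, we have $\E|X_\ell^Ty|^4=O(N^{-2})$. By H\"older's inequality, replacing $Q_\ell$ by $g$ changes the mean of each term of (\ref{loo}) by $O(N^{-3/2})$. The same moment bound and (\ref{wood}) give $\E|v^T(G-G_\ell)v|=O(1/N)$. Since $\E\,X_\ell BX_\ell^T=N^{-1}\Tr B$ for deterministic $B$, we obtain
\begin{equation}
\gamma_N\,\E\,v^TGv=1+O(N^{-1/2}),\qquad
\gamma_N=-z+\alpha_N\sum_a\Big(\frac{\lambda_a}{1+g\lambda_a}-\lambda_a\Big).
\end{equation}

\item \emph{Identify the limit.} The numbers $\gamma_N$ are bounded, and $\im\gamma_N\le-\im z$. Averaging over an orthonormal basis gives $g\gamma_N\to1$. Every limit point $w$ of $-\gamma_N$ thus lies in $\C^+$ and solves $\Phi_m(w)=z$. So $1/\gamma_N\to s_m(z)$.
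\end{enumerate}
The functions $\E\,v^TG(z)v$ are analytic and bounded by $1/\im z$. Vitali's theorem, applied along any sequence of unit vectors, extends the convergence to $\C^+$.
\end{proof}

\subsection{Case of square-integrable kernels}

If $K$ has mean zero, then $\E\|H[K]\|_F^2\le L\|K\|_2^2$. The last term of (\ref{split0}) has rank at most one. The resolvent ${\cal G}(z)=(M-z)^{-1}$ therefore satisfies
\begin{equation}\label{HS}
N^{-1}\,\E\|{\cal G}(z)-G(z)\|_F^2\le C_z\,(\varepsilon_m^2+N^{-1}),
\end{equation}
with $C_z$ independent of $m$. The sequence $w_m(z)$ is bounded, $\im w_m(z)\ge\im z$, and $\Phi_m\to\Phi$ locally uniformly on $\C^+$. Hence $w_m(z)\to w(z)$. Lemma~\ref{lem-mean} and (\ref{HS}) now give $N^{-1}\E\Tr{\cal G}(z)\to s(z)$. The bound (\ref{mcd}) holds for ${\cal G}$ with the same proof, and the Borel--Cantelli lemma yields our first result.

\begin{theorem}\label{thm-density}
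For every $\Gamma\in L^2$, the empirical eigenvalue distribution of $M$ converges weakly to $\mu$, almost surely.
\end{theorem}

For a continuous kernel with summable coefficients, restoring the true value of $\Gamma(0)$ adds $\alpha\sum_{k\ne0}\hG_k$ to the spectrum. The equation $z=\Phi(-1/s)+\alpha\sum_{k\ne0}\hG_k$ is then exactly (\ref{bmeq}). Square integrability is the natural limit of this description, since it is equivalent to the absolute convergence of (\ref{Phi}).

\section{Spectrum of MERM: counting the eigenvalues}\label{sec-count}

We shall split $\Gamma$ into finitely many Fourier modes, a bounded remainder and a singular part, and treat the three in turn. Two published results are needed.

Let $Z=Z_0+\sum_jZ_j$ be a symmetric matrix of dimension $d$, with $Z_0$ deterministic and the $Z_j$ independent, centered and of norm at most $R$. Let $\sigma^2=\|\E(Z-Z_0)^2\|$, and let $\nu^2$ be the norm of the $d^2\times d^2$ covariance matrix of the entries of $Z$. Let $Z^{\rm G}=Z_0+\sum_jg_jA_j$, with independent standard Gaussians $g_j$, have the same mean and covariance as $Z$. Let $Z^{\rm free}=Z_0\otimes1+\sum_jA_j\otimes s_j$, with free standard semicircular elements $s_j$. With universal constants $C$:
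\begin{itemize}
\item[(a)] The expected Hausdorff distance between the spectra of $Z$ and $Z^{\rm G}$ is at most $C(\nu\ln^{1/2}d+R^{1/3}\sigma^{2/3}\ln^{2/3}d+R\ln d)$; see Theorem 2.6 of \cite{bvh}.
\item[(b)] With probability at least $1-1/d$, every eigenvalue of $Z^{\rm G}$ is within $C(\nu^{1/2}\sigma^{1/2}\ln^{3/4}d+\nu\ln^{1/2}d)$ of the spectrum of $Z^{\rm free}$; see Theorem 2.1 of \cite{bbvh}.
\end{itemize}
The parameter $\sigma_*$ of these references has been replaced by its upper bound $\nu$. The results say nothing useful about the sum (\ref{merm}) itself, whose terms have norm of order one. We apply them to auxiliary matrices in which each summand depends on a single point $r_i^\ell$.

\subsection{Case of finitely many Fourier modes}

\begin{lemma}\label{lem-gap}
Let $w\in\W_m$ be positive and $x=\Phi_m(w)$. There is $\delta>0$ such that, w.h.p., $H_m$ has no eigenvalue in $[x-\delta,x+\delta]$ and $n(H_m,x)=L\,\#\{a:\lambda_a>w\}$.
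\end{lemma}

\begin{proof}
\begin{enumerate}
\item \emph{Linearize.} Let ${\cal X}=\left(\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\right)$. The entries of $X$ are uncorrelated, with variance $1/N$. The matrices $A_j$ associated with ${\cal X}$ are thus $(e_ie_b^T+e_be_i^T)/\sqrt N$, where $i$ is a row and $b$ a column index of $X$. On block-diagonal matrices, the map ${\cal S}(B)=\sum_jA_jBA_j$ acts as
\[
{\cal S}\big(\diag(B_1,B_2)\big)=\diag\big(N^{-1}\Tr B_2,\ N^{-1}\Tr B_1\big).
\]
For $0\le t\le1$, define
\begin{equation}
\Pi=\diag\big(-w^{-1},\ (w^{-1}-\bar\Lambda^{-1})^{-1}\big),\qquad
{\cal L}_t=\Pi^{-1}+t^2{\cal S}(\Pi)+t{\cal X}.
\end{equation}
A direct computation gives
\begin{equation}\label{L1}
{\cal L}_1=\begin{pmatrix}-x_N-\alpha_N\Tr\Lambda&X\\X^T&-\bar\Lambda^{-1}\end{pmatrix},\qquad
x_N=w+\alpha_N\sum_a\frac{\lambda_a^2}{w-\lambda_a}\to x .
\end{equation}
By (\ref{gram}), the Schur complement of the lower block is $H_m-x_N$.

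\item \emph{Invert the free model.} We use a Fock-space factorization in the spirit of Lehner \cite{lehner}. Write $s_j=a_j+a_j^*$, with creation operators obeying $a_i^*a_j=\delta_{ij}$, and set $Y=\sum_j\Pi A_j\otimes a_j$. Then $Y^*BY={\cal S}(\Pi B\Pi)$ for every matrix $B$, and
\begin{equation}
{\cal L}_t^{\rm free}=(1+tY)^*\,\Pi^{-1}\,(1+tY).
\end{equation}
Put $q_N=(\alpha_N/\alpha)\,q_m(w)$, which tends to $q_m(w)<1$. We find $Y^*Y=\diag(w^2q_N,w^{-2})$ and $(Y^*)^2Y^2=q_N$. Hence $(1+tY)^{-1}=(1-tY)(1-t^2Y^2)^{-1}$ is bounded uniformly in $t$ and large $N$. So is the inverse of ${\cal L}_t^{\rm free}$.

\item \emph{Return to the random matrix.} The matrix ${\cal X}$ is a sum of $NL$ independent centered terms, one for each point $r_i^\ell$. Here $\sigma=O(1)$, $\nu=O(N^{-1/2})$ and $R=O(N^{-1/2})$. By (a) and (b), for each $t$ we have $\|{\cal L}_t^{-1}\|\le C$ w.h.p., with $C$ independent of $t$. On the event (\ref{normX}), $t\mapsto{\cal L}_t$ is Lipschitz with a fixed constant. A finite grid of values of $t$ then shows that, w.h.p., $\|{\cal L}_t^{-1}\|\le2C$ for all $t\in[0,1]$. The upper block of ${\cal L}_1^{-1}$ is $(H_m-x_N)^{-1}$, which proves the first claim.

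\item \emph{Count.} No eigenvalue of ${\cal L}_t$ crosses zero, so
\[
n_+({\cal L}_1)=n_+(\Pi^{-1})=L\,\#\{a:\lambda_a<0\text{ or }\lambda_a>w\}.
\]
By (\ref{L1}) and the additivity of inertia, this number also equals $L\,\#\{a:\lambda_a<0\}+n(H_m,x_N)$. \qedhere
\end{enumerate}
\end{proof}

The singular part of $M$ will be a matrix of possibly large rank, built from the same points as $H_m$. To deal with this dependence we control the resolvent on all sparse vectors at once. For a set of indices $I$, let $\R^I$ be the space of vectors supported on $I$.

\begin{lemma}\label{lem-sparse}
Let $n_N=o(N)$, and let ${\cal V}$ be the set of unit vectors that belong to $\R^I+\R u$ for some $I$ with $|I|\le n_N$. If $z\in\C^+$, or if $z=\Phi_m(w)$ with $0<w\in\W_m$, then
\begin{equation}
\sup_{v\in{\cal V}}\big|v^TG(z)v-s_m(z)\big|\to0\quad\text{in probability.}
\end{equation}
\end{lemma}

\begin{proof}
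Take $z\in\C^+$ and a fixed unit vector $v$. Through (\ref{gram}), $F=v^TG(z)v$ is a function of the matrix $X$. On $\{\|X\|\le C_0\}$ it is $C$-Lipschitz for the Frobenius norm. Extend its real and imaginary parts to $C$-Lipschitz functions of all $X$, bounded by $1/\im z$, and call the extension $\tilde F$. By (\ref{normX}) and Lemma~\ref{lem-mean}, $\E\tilde F\to s_m(z)$ uniformly in $v$.

Write each coordinate of each point as the image of a standard Gaussian variable under its distribution function. Since $f$ is smooth, $X$ is a $CN^{-1/2}$-Lipschitz function of these variables. Gaussian concentration gives $\Prob(|\tilde F-\E\tilde F|>t)\le4e^{-cNt^2}$.

The unit sphere of $\R^I+\R u$ has a $1/4$-net with at most $9^{n_N+1}$ points. The supremum of a real quadratic form in modulus is at most twice its maximum modulus over the net. Altogether we need $\binom N{n_N}9^{n_N+1}=e^{o(N)}$ points. A union bound for $\tilde F$ proves the claim, because $F=\tilde F$ for all $v$ on the single event (\ref{normX}).

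For real $z$, Lemma~\ref{lem-gap} gives $\|G(z)-G(z+\mathrm{i}\eta)\|\le\eta/\delta^2$ w.h.p. Lemma~\ref{lem-supp} gives $s_m(z+\mathrm{i}\eta)\to s_m(z)=-1/w$. It remains to let $\eta\downarrow0$.
\end{proof}

\subsection{Case of bounded kernels}

We next show that the discarded Fourier modes are small in operator norm, even when their kernel is allowed to grow almost linearly with $N$.

\begin{lemma}\label{lem-norm}
There is a constant $C$, depending only on $\sup_N\alpha_N$, such that for every even $K$ with mean zero and $|K|\le h$,
\begin{equation}\label{normbound}
\E\|H[K]\|\le C\Big(\|K\|_2+\frac{h\,\ln^{5/2}N}N\Big).
\end{equation}
\end{lemma}

The idea of decoupling a kernel matrix and bounding it by the matrix of the iterated kernel is taken from \cite{krm}. The absence of a logarithm in front of $\|K\|_2$ is essential for us. It comes from splitting each row into $L$ small independent pieces.

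\begin{proof}
\begin{enumerate}
\item \emph{Decouple.} Let $P$ project on a uniformly random subset of the indices. Since $H[K]$ has zero diagonal, it is four times the average of $PH[K](1-P)$ over $P$. For fixed $P$, this block has the law of a submatrix of
\[
\tilde H_{ij}=\frac1N\sum_\ell K(x_i^\ell-y_j^\ell),
\]
where $(x_i^\ell)$ and $(y_j^\ell)$ are independent copies of the points. Thus $\E\|H[K]\|\le4\,\E\|\tilde H\|$.

\item \emph{Condition on $y$.} We have $\tilde H=\sum_{i,\ell}e_i\xi_{i\ell}^T$, where the vectors $\xi_{i\ell}=N^{-1}(K(x_i^\ell-y_j^\ell))_j$ are independent and centered given $y$. The rows of $\tilde H$ are then i.i.d. Their covariance $\Sigma$ satisfies
\begin{equation}\label{Sigma}
N\Sigma=\alpha_N\|K\|_2^2+H[K*K],
\end{equation}
the last matrix being evaluated at the points $y$.

\item \emph{Truncate.} Given $x_i^\ell$, the quantity $N^2|\xi_{i\ell}|^2$ is a sum of $N$ independent variables in $[0,h^2]$ with mean $\|K\|_2^2$. Chernoff's bound gives $\Prob(|\xi_{i\ell}|>\rho)\le N^{-4}$ for
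\[
\rho^2=N^{-2}\big(2N\|K\|_2^2+4h^2\ln N\big).
\]
Replace $\xi_{i\ell}$ by $\xi_{i\ell}1_{|\xi_{i\ell}|\le\rho}$ minus its mean given $y$. As $|\xi_{i\ell}|\le h/\sqrt N$, the expected norm of the change in $\tilde H$ is at most $2NL\,hN^{-9/2}$. The new row covariance satisfies $\Sigma'\le\Sigma$.

\item \emph{Compare with a Gaussian matrix.} Apply (a), given $y$, to the symmetric dilation of the truncated matrix. Here $R=2\rho$, $\sigma^2\le N\|\Sigma\|$ and $\nu^2\le2\|\Sigma\|$. The Gaussian model is the dilation of a standard $N\times N$ Gaussian matrix times $(\Sigma')^{1/2}$, and its expected norm is at most $2\sqrt{N\|\Sigma\|}$. Using $R^{1/3}\sigma^{2/3}\ln^{2/3}d\le\sigma+R\ln^2d$, we bound the conditional expected norm by $C(\sqrt{N\|\Sigma\|}+\rho\ln^2N)$. Averaging over $y$ with (\ref{Sigma}) gives
\begin{equation}\label{rec}
\E\|H[K]\|\le C\Big(\|K\|_2+\sqrt{\E\|H[K*K]\|}+\frac{h\ln^{5/2}N}N\Big).
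\end{equation}

\item \emph{Close the recursion.} The kernel $K*K$ is even, has mean zero, and is bounded by $\|K\|_2^2$. Let $B\le L$ be the supremum of $\E\|H[K]\|$ over all even, mean-zero $K$ with $|K|\le1$. Then (\ref{rec}) gives $B\le C(1+\sqrt B)$, so $B$ is bounded uniformly in $N$. For general $K$ it follows that $\E\|H[K*K]\|\le B\|K\|_2^2$. Inserting this in (\ref{rec}) proves (\ref{normbound}). \qedhere
\end{enumerate}
\end{proof}

\subsection{Case of singular kernels}

Let $T(t)$ be the volume of $\{r:|\Gamma(r)|>t\}$. We assume here that
\begin{equation}\label{tail}
t^2\,(\ln t)^6\,T(t)\to0\qquad(t\to\infty).
\end{equation}
This holds as soon as $\Gamma\in L^{2+\epsilon}$ for some $\epsilon>0$. Put
\begin{equation}
\tau=\frac N{\ln^3N},\qquad\Gamma^>=\Gamma\,1_{|\Gamma|>\tau},\qquad S=H[\Gamma^>].
\end{equation}
A triple $(i<j,\ell)$ with $|\Gamma(r_i^\ell-r_j^\ell)|>\tau$ will be called a \emph{collision}, and $|\Gamma(r_i^\ell-r_j^\ell)|/N$ its \emph{amplitude}.

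Fix $0<w_1<w_2$ with $[w_1,w_2]\subset\W$. The number $n_\Gamma(w)=\#\{k\ne0:\hG_k>w\}$ is constant on this interval. Let $\chi=1$ if $\hG_0>0$, and $\chi=0$ otherwise. The count is obtained in four steps.

\begin{enumerate}
\item \emph{Split the matrix.} By (\ref{tail}), the mean $\kappa$ of $\Gamma^>$ obeys $|\kappa|\le\tau T(\tau)+\int_\tau^\infty T=o(1/N)$. The constant kernel $\kappa$ thus has $\|H[\kappa]\|\le L|\kappa|\to0$. The kernel
\[
K'=\Gamma-\hG_0-K_m-(\Gamma^>-\kappa)
\]
is even and has mean zero. It is bounded by $2\tau$ for large $N$, and $\|K'\|_2\le\varepsilon_m+o(1)$. Lemma~\ref{lem-norm} gives, with $\Delta=H[K']-H[\kappa]$,
\begin{equation}\label{split}
M=M'+\Delta,\qquad M'=H_m+S+L\hG_0\,uu^T,\qquad\limsup_{N\to\infty}\E\|\Delta\|\le C\varepsilon_m ,
\end{equation}
where $C$ does not depend on $m$.

\item \emph{Restrict the resolvent.} The mean number of collisions is $\binom N2L\,T(\tau)=o(N)$. So there is a deterministic $n_N=o(N)$ such that the set $I$ of indices involved in collisions has $|I|\le n_N$ w.h.p.

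Write $S+L\hG_0uu^T=U\Theta U^T$. The columns of $U$ are orthonormal eigenvectors of $S$ with nonzero eigenvalues, together with $u$ if $\hG_0\ne0$. The invertible diagonal matrix $\Theta$ lists these eigenvalues, and $L\hG_0$ if it is nonzero. The columns of $U$ lie in $\R^I+\R u$, and $\|U^TU-1\|\le\sqrt{|I|/N}$. For the values of $z$ allowed in Lemma~\ref{lem-sparse}, we get
\begin{equation}\label{UGU}
\big\|U^TG(z)U+w_m(z)^{-1}\big\|\to0\quad\text{in probability.}
\end{equation}

\item \emph{Count the eigenvalues of $M'$.} We use the inertia form of the secular equation, as is done for deterministic perturbations of growing rank in \cite{shmalo}. Let $w'\in(w_1,w_2)$, which lies in $\W_m$ because $q_m\le q$, and let $x=\Phi_m(w')$. The two Schur complements of $\left(\begin{smallmatrix}H_m-x&U\\U^T&-\Theta^{-1}\end{smallmatrix}\right)$ give
\begin{equation}
n(M',x)=n(H_m,x)+n_+\big(-\Theta^{-1}-U^TG(x)U\big)-n_+(-\Theta^{-1}).
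\end{equation}
For $m$ large, the first term is $L\,n_\Gamma(w')$ w.h.p., by Lemma~\ref{lem-gap}. By (\ref{UGU}), $w_2^{-1}\le-U^TG(x)U\le w_1^{-1}$ w.h.p., in the order of symmetric matrices. For $b>0$ we have $n_+(b^{-1}-\Theta^{-1})-n_+(-\Theta^{-1})=n(\Theta,b)$, which equals $n(S,b)+\chi$ for large $N$. Therefore, w.h.p.,
\begin{equation}\label{countm}
n(S,w_2)\le n(M',\Phi_m(w'))-L\,n_\Gamma(w')-\chi\le n(S,w_1).
\end{equation}

\item \emph{Remove the cutoff on the modes.} Choose $w_1<w'<w<w''<w_2$. Since $\Phi$ is strictly increasing and $\Phi_m\to\Phi$, there is $\epsilon>0$ such that $\Phi_m(w')+\epsilon\le\Phi(w)\le\Phi_m(w'')-\epsilon$ for all large $m$. When $\|\Delta\|\le\epsilon$, Weyl's inequality gives
\[
n(M',\Phi_m(w''))\le n(M,\Phi(w))\le n(M',\Phi_m(w')).
\]
We apply (\ref{countm}) at $w'$ and at $w''$. By (\ref{split}), the resulting bounds on $n(M,\Phi(w))$ fail with probability at most $C\varepsilon_m/\epsilon+o(1)$. These bounds do not involve $m$, which can be sent to infinity.
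\end{enumerate}
We have proved the precise form of (\ref{informal}).

\begin{theorem}\label{thm-count}
Assume (\ref{tail}). Let $0<w_1<w<w_2$ with $[w_1,w_2]\subset\W$. Then, w.h.p.,
\begin{equation}\label{count}
n(S,w_2)\ \le\ n(M,\Phi(w))-L\,n_\Gamma(w)-\chi\ \le\ n(S,w_1).
\end{equation}
\end{theorem}

Changing $\Gamma$ into $-\Gamma$ changes $M$, $S$ and $\Phi(w)$ into $-M$, $-S$ and $-\Phi(-w)$. For negative $w\in\W$ this gives the same formula for the number of eigenvalues \emph{below} $\Phi(w)$. By Lemma~\ref{lem-supp}, all gaps of $\mu$ are covered.

\section{Application to outliers and eigenvectors}\label{sec-appl}

The spectrum of $S$ is simple to describe when $T(t)=O(t^{-3})$. By pairwise independence, the mean number of pairs of collisions that share an index is
\begin{equation}\label{disjoint}
O\big(N^3L^2\,T(\tau)^2\big)=O\big(N^{-1}\ln^{18}N\big).
\end{equation}
So, w.h.p., $S$ is a direct sum of zeros and of $2\times2$ blocks. A collision of amplitude $\theta$ between $i$ and $j$ contributes the eigenvalues $\pm\theta$, with the eigenvectors $(e_i\pm e_j)/\sqrt2$ in some order.

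As an example we shall follow the kernels that behave as $\Gamma(r)\sim g_0|r|^{-a}$ at the origin, $0<a<D/2$, and are bounded away from it. They have $T(t)\sim V_D(|g_0|/t)^{D/a}$, where $V_D$ is the volume of the unit ball.

\subsection{Absence of outliers: a necessary and sufficient condition}

\begin{theorem}\label{thm-iff}
For $\Gamma\in L^2$, the following are equivalent.
\begin{enumerate}
\item[(i)] $t^3\,T(t)\to0$ as $t\to\infty$.
\item[(ii)] For every $\epsilon>0$, w.h.p., all eigenvalues of $M$ other than the extensive one lie within $\epsilon$ of $\supp\mu$.
\end{enumerate}
When they hold, $n(M,\Phi(w))=L\,n_\Gamma(w)+\chi$ w.h.p.\ for every fixed positive $w\in\W$, and symmetrically for negative $w$.
\end{theorem}

\begin{proof}
Assume (i). The mean number of collisions with amplitude above a fixed $\theta>0$ is at most $N^2L\,T(N\theta)\to0$. With (\ref{disjoint}), this shows that $\|S\|\to0$ in probability, so (\ref{count}) becomes the stated equality. The count is constant on each connected component of $\W$, and equals $\chi$ on the rightmost one. The same holds on the negative side. The points at distance at least $\epsilon$ from $\supp\mu$ form finitely many intervals, each inside the image of one component. This gives (ii).

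Assume now that (i) fails. We may suppose $\hG_0\ge0$, so that the smallest eigenvalue is not the extensive one. Testing $M$ on $(e_i\pm e_j)/\sqrt2$ shows that this eigenvalue is at most $\alpha_N\hG_0-\max_{i<j}|M_{ij}|$. Fix any $A>4\alpha\|\Gamma\|_1$ and consider the $L$ disjoint events
\[
|\Gamma(r_1^\ell-r_2^\ell)|>2AN,\qquad\sum_{\ell'\ne\ell}|\Gamma(r_1^{\ell'}-r_2^{\ell'})|\le AN .
\]
Each implies $|M_{12}|>A$. By Markov's inequality, each has probability at least $T(2AN)/2$ for large $N$. The number ${\cal N}$ of pairs $i<j$ with $|M_{ij}|>A$ thus has $\E{\cal N}\ge cN^3T(2AN)$. As $T$ is monotone and (i) fails, this does not tend to zero. Pairwise independence gives $\Prob({\cal N}\ge1)\ge\E{\cal N}/(1+\E{\cal N})$. Since $A$ is arbitrarily large and $\supp\mu$ is compact, (ii) fails.
\end{proof}

Condition (i) holds for all $\Gamma\in L^3$, and in the example it reads $a<D/3$. It holds in particular for the overlaps of place fields studied in \cite{bm}, which are bounded. A band lying between two gap points $\Phi(w)<\Phi(w')$, with $w,w'$ of the same sign, then contains exactly $L$ eigenvalues for each $k\ne0$ with $w<\hG_k<w'$. By Theorem~\ref{thm-density}, the extreme non-extensive eigenvalues converge in probability to the endpoints of $\supp\mu$.

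\subsection{Critical kernels: Poisson outliers}

\begin{theorem}\label{thm-poisson}
Assume $t^3T(t)\to c_\Gamma\in(0,\infty)$. Let ${\cal P}$ be the Poisson process on $(0,\infty)$ with mean number $\alpha c_\Gamma/(2\theta^3)$ of points above $\theta$. As a point process on $\R\setminus\supp\mu$, the non-extensive eigenvalues of $M$ converge in law to
\begin{equation}
\{\Phi(w):\ w\in\W,\ |w|\in{\cal P}\}.
\end{equation}
For $w$ in the rightmost component of $\W$, the largest of them, $x_{\max}$, satisfies
\begin{equation}\label{frechet}
\Prob\big(x_{\max}\le\Phi(w)\big)\to\exp\Big(-\frac{\alpha c_\Gamma}{2w^3}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\theta>0$. In one space, the number of collisions with amplitude above $\theta$ has mean $\binom N2T(N\theta)\sim c_\Gamma/(2N\theta^3)$. By pairwise independence its second factorial moment is $O(N^{-2})$. The $L$ spaces are independent, so the law of rare events shows that the amplitudes converge in law to ${\cal P}$.

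By (\ref{disjoint}), $n(S,w)$ is w.h.p.\ the number of amplitudes above $w$. Almost surely ${\cal P}$ has no point at a given $w$. Letting $w_1,w_2\to w$ in (\ref{count}), we get $n(M,\Phi(w))=L\,n_\Gamma(w)+\chi+n(S,w)$ w.h.p. This holds simultaneously for finitely many $w$, as does its counterpart for negative $w$. Taking differences within each gap proves both claims.
\end{proof}

In the example, the critical exponent is $a=D/3$. This includes, in $D=3$, the periodic Coulomb kernel and kernels such as $\cos(k_0|r|)/|r|$, with $c_\Gamma=4\pi|g_0|^3/3$. Outliers then appear on both sides of the bulk and inside its gaps, and their positions remain random as $N\to\infty$.

\subsection{Stronger singularities}

Suppose that $T(t)\sim c_\Gamma t^{-\beta}$ with $2<\beta<3$, that is, $D/3<a<D/2$ in the example. The density is still $\mu$, but the extreme eigenvalues live on the scale $b_N=N^{3/\beta-1}$. As in the previous proof, the amplitudes divided by $b_N$ converge to the Poisson process ${\cal P}_\beta$ with mean number $\alpha c_\Gamma/(2\theta^\beta)$ of points above $\theta$.

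Write $S=S_1+S_2$, where $S_1$ collects the collisions with amplitude above $b_N/\ln^2N$. The computation (\ref{disjoint}) shows that these are w.h.p.\ disjoint. The number of collisions containing a given index is binomial, with mean $(N-1)L\,T(\tau)=o(1)$. It is therefore at most $\ln N$ for all indices w.h.p., and then $\|S_2\|\le b_N/\ln N$.

Let $P=1-uu^T$. We have $\|S_1-PS_1P\|\le2\|S_1\|\sqrt{|I|/N}$. Using (\ref{split}) with fixed $m$, together with (\ref{normX}), we obtain
\[
b_N^{-1}\,\big\|M-L\hG_0uu^T-PS_1P\big\|\to0\quad\text{in probability.}
\]
Since $b_N\ll N$, Weyl's inequality shows that the non-extensive eigenvalues of $M$, divided by $b_N$, converge on $\R\setminus\{0\}$ to the symmetric point process $\pm{\cal P}_\beta$.

\subsection{Eigenvectors: Fourier modes and close pairs}

The overlaps of the eigenvectors with the Fourier modes of the individual spaces were examined numerically in \cite{bm}. For $L/N\to\alpha$ they obey the same formula as the overlaps with colliding pairs.

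\begin{theorem}\label{thm-vec}
For every $z\in\C^+$,
\begin{equation}\label{vec}
y^T(M-z)^{-1}y-\frac1{\theta-w(z)}\to0\quad\text{in probability}
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(i)] $y_i=\sqrt{2/N}\cos(2\pi k\cdot r_i^\ell)$, or the same with a sine, for a fixed $k\ne0$ with $\theta=\hG_k\ne0$.
\item[(ii)] Condition (\ref{tail}) holds, and $y$ is a unit eigenvector of $S$ with eigenvalue $\theta\ne0$. The convergence is uniform over such $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $m\ge|k|$, so that $y=y_\ell$ is a column of $X_\ell$. For large $\im z$, equation (\ref{wood}) and the proof of Lemma~\ref{lem-mean} give
\[
X_\ell^TGX_\ell=(1+Q_\ell\Lambda)^{-1}Q_\ell\to(\Lambda-w_m(z))^{-1}
\]
in probability. Vitali's theorem, along almost surely convergent subsequences, extends this to $\C^+$. By (\ref{normX}), applied with one fixed cutoff, the matrix $(y_1,\dots,y_L)$ has norm at most $C_1$ on an event $\Omega$ of probability tending to one, with $C_1$ independent of $m$. Using $|y_\ell|^2\le2$, the symmetry between spaces and (\ref{HS}), we find
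\[
\E\,1_\Omega\big|y_\ell^T({\cal G}-G)y_\ell\big|^2\le\frac{2C_1^2}L\,\E\|{\cal G}-G\|_F^2\le C(\varepsilon_m^2+N^{-1}).
\]
We conclude by letting $m\to\infty$.

(ii) The resolvent identity gives $U^T(M'-z)^{-1}U=\big(\Theta+(U^TGU)^{-1}\big)^{-1}$. By (\ref{UGU}) and $\|(\Theta-w_m(z))^{-1}\|\le1/\im z$, this differs from $(\Theta-w_m(z))^{-1}$ by $o(1)$ in norm, in probability. Replacing $M'$ by $M$ costs at most $C\|\Delta\|/(\im z)^2$. We use (\ref{split}) and let $m\to\infty$.
\end{proof}

For $\theta\in\W$, the function $1/(\theta-w(z))$ is the Stieltjes transform of a measure with an isolated atom of mass $\Phi'(\theta)$ at $\Phi(\theta)$. The outliers of Theorem~\ref{thm-poisson} are simple in the limit. The eigenvector of the outlier near $\Phi(\theta)$ thus has squared overlap
\begin{equation}
\Phi'(\theta)=1-\alpha\sum_{k\ne0}\frac{\hG_k^2}{(\theta-\hG_k)^2}
\end{equation}
with the corresponding vector $(e_i\pm e_j)/\sqrt2$. A finite fraction of its weight sits on two sites. Positions $\Phi(\theta)$ and weights $\Phi'(\theta)$ take the form known for fixed finite-rank deformations of invariant ensembles \cite{bbcf}, although the deformation is here produced by the points themselves.

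\section{Conclusion}\label{sec-concl}

The equation of Battista and Monasson, written as $z=\Phi(-1/s)$, holds for all square-integrable kernels, and the same function $\Phi$ determines what happens outside the support of the density. Each Fourier mode contributes exactly $L$ eigenvalues to its band. Each eigenvalue $\theta$ of the collision matrix that falls in $\W$ produces an eigenvalue near $\Phi(\theta)$. Outliers are absent precisely when $t^3T(t)\to0$, a condition that three-dimensional $1/|r|$ kernels just fail to meet.

Several questions are not settled here. Theorem~\ref{thm-count} requires six powers of a logarithm more than a weak second moment, and we do not know whether square integrability suffices. Eigenvalues are located only up to $o(1)$; for kernels with finitely many positive modes, the local laws of \cite{fmpw} reach finer scales. It is natural to ask whether $t^3T(t)\to0$ is also the threshold for Tracy--Widom fluctuations at the edges. Finally, the spaces were taken to be independent, and the correlated maps suggested in \cite{bm} remain to be studied.

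\end{document}
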